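\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Asm}[Thm]{Assumption}

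\title{Aggregation and Dispersion in Potential Mean-Field Games\\ on the Whole Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the long-time behavior of discounted potential mean-field games (MFGs) on $\R^d$ with neither monotonicity nor a confining potential. Players interact through a kernel that grows like $\kappa\log|x|$, with $\kappa\in[0,\infty]$, and through an arbitrary smooth local term. We prove that the population never splits: every local limit of an equilibrium is either zero or a stationary equilibrium carrying the entire mass. If $\rho$ is the discount rate, $\nu$ the viscosity, and $\kappa\neq2d\rho\nu$, then each equilibrium either aggregates or disperses with second moment $(2d\nu-\kappa/\rho)t+o(t)$. Only dispersion occurs for $\kappa\le d\rho\nu$, only aggregation occurs for $\kappa>2d\rho\nu$, and both thresholds are sharp. In particular, short-range attraction of any strength leads to Gaussian asymptotics. As an application, we show that the Keller--Segel MFG has global bounded equilibria at every coupling strength, and that the classical critical mass separates spreading from aggregation.
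\end{abstract}

\section{Introduction}

Mean-field games (MFGs), introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e, and Caines \cite{HMC}, describe Nash equilibria in large populations. A basic question about an infinite-horizon game is where its population ends up. For discounted potential games on the torus, H\"ofer \cite{H} recently found a Lyapunov functional and deduced, without monotonicity, that all limit points of an equilibrium are stationary. Compactness of the state space enters his proof twice: it bounds the functional from below, and it provides the limit points. Many models, including those of macroeconomics \cite{ABLLM}, have an unbounded state space. There the Lyapunov functional may tend to $-\infty$, and the population could spread out, break into several groups, or leave part of its mass behind. This paper decides what happens in translation-invariant games on $\R^d$, where only mutual attraction can hold the players together.

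We begin with the model. Fix $\rho,\nu>0$, a $d$-dimensional Brownian motion $Z$, and an initial law $\mu_0$ with finite second moment. Facing a flow of densities $(m_t)_{t>0}$, a player chooses a progressively measurable control $\alpha$ to solve
\begin{equation}\label{eq:SCP}\tag{SCP}
\inf_\alpha\ \E\int_0^\infty e^{-\rho t}\Big(\frac12|\alpha_t|^2+f(X_t,m_t)\Big)\dt,\qquad \d X_t=\alpha_t\dt+\sqrt{2\nu}\,\d Z_t,\quad X_0\sim\mu_0 .
\end{equation}
The coupling is
\[
f(x,m)=(W*m)(x)+g(m(x)),
\]
where $g$ is smooth and $W$ is an even kernel, possibly singular at the origin. Neither has a prescribed sign, size, or convexity. We assume that $W(x)$ behaves like $\kappa\log|x|$ at infinity for some $\kappa\in[0,\infty]$; see Assumption~\ref{asm}. The value $\kappa=0$ covers short-range interactions, and $\kappa=\infty$ stands for faster than logarithmic growth. Two questions arise:
\begin{equation}\label{q1}
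\text{Does the population stay together as $t\uparrow\infty$, and how does it behave in either case?}
\end{equation}
\begin{equation}\label{q2}
\text{Which interactions support a stationary equilibrium?}
\end{equation}

By an \emph{equilibrium} we mean a classical solution $(u,m)$ on $(0,\infty)\times\R^d$ of
\begin{equation}\label{eq:MFG}\tag{MFG}
\left\{
\begin{aligned}
&-\partial_tu+\rho u-\nu\Delta u+\tfrac12|\nabla u|^2=f(x,m_t),\\
&\partial_tm-\nu\Delta m-\nabla\cdot(m\nabla u)=0,
\end{aligned}
\right.
\end{equation}
such that $\nabla u$ is bounded and $m_t=m(t,\cdot)$ is the density of $X_t$ under the feedback $\alpha=-\nabla u$. We call the coupling \emph{regular} if $W$ is smooth on all of $\R^d$ and $g=0$. For regular couplings the bound on $\nabla u$ is no restriction, because the value function of \eqref{eq:SCP} is Lipschitz. For general couplings the same is true of flows with uniformly bounded densities (Lemma~\ref{lem:lip}). A \emph{stationary equilibrium} is a probability density $m$, with no moment condition, such that
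\begin{equation}\label{eq:stat}\tag{MFG$^\infty$}
\rho u-\nu\Delta u+\tfrac12|\nabla u|^2=f(x,m),\qquad \nu\nabla m+m\nabla u=0
\end{equation}
for some $u\in C^2(\R^d)$ with bounded gradient.

The coupling is the linear derivative of
\[
\cF(m)=\frac12\iint W(x-y)m(x)m(y)\dx\dy+\int G(m)\dx,\qquad G(r)=\int_0^rg(s)\ds .
\]
Write $\Ent(m)=\int m\log m$ and $I(m)=\int|\nabla m|^2/m$. The functional of \cite{H} is
\begin{equation}\label{eq:Ldef}
\cL(t)=\rho\nu\,\Ent(m_t)+\frac{\nu^2}2I(m_t)+\cF(m_t)-\frac12\cQ(t),\qquad \cQ(t)=\int|\nabla u+\nu\nabla\log m|^2m_t\dx ,
\end{equation}
and it satisfies $\dot\cL=-\rho\cQ$. We set $M(t)=\int|x|^2m_t\dx$.

\begin{Thm}[Main result]\label{thm:main}
Under Assumption~\ref{asm}, every equilibrium $(u,m)$ has the following properties.
\begin{enumerate}[(i)]
\item \emph{No splitting.} Let $t_n\uparrow\infty$ and $x_n\in\R^d$. A subsequence of $m(t_n,x_n+\cdot)$ converges locally uniformly, either to zero or to a stationary equilibrium. In the second case it also converges in $L^1(\R^d)$.
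\item \emph{Dichotomy.} If $\kappa\ne2d\rho\nu$, exactly one of the following holds.
\begin{itemize}
\item[(A)] \emph{Aggregation.} There are points $y(t)\in\R^d$ such that every sequence $t_n\uparrow\infty$ has a subsequence along which $m(t_n,y(t_n)+\cdot)$ converges in $L^1(\R^d)$ to a stationary equilibrium. Moreover, $M(t)=o(t)$.
\item[(D)] \emph{Dispersion.} As $t\uparrow\infty$, we have $\|m_t\|_\infty\to0$ and $M(t)/t\to2d\nu-\kappa/\rho>0$.
\end{itemize}
\item \emph{Thresholds.} If $\kappa\le d\rho\nu$, then (D) holds. If $\kappa>2d\rho\nu$, then (A) holds.
\item \emph{Gaussian asymptotics.} If $\kappa=0$, then $X_t/\sqrt t$ converges in law to $\mathcal N(0,2\nu\,\mathrm{Id})$.
\end{enumerate}
\end{Thm}

Both thresholds, and the rate in (D), depend on the interaction only through $\kappa$. By (iv), an attraction of finite range never holds a discounting population together, however strong it is. By (iii), a logarithmic attraction does so once the players are patient enough. The next result addresses \eqref{q2} and shows that neither threshold can be improved.

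\begin{Thm}\label{thm:sharp}
Let Assumption~\ref{asm} hold.
\begin{enumerate}[(i)]
\item There is no stationary equilibrium if $\kappa\le d\rho\nu$. There is none either if $g=0$ and $x\cdot\nabla W(x)\le2d\rho\nu$ for all $x\ne0$.
\item Let the coupling be regular and $\kappa<2d\rho\nu$. Then every equilibrium starting from the uniform law on a sufficiently large ball disperses.
\item For each $\kappa\in(d\rho\nu,2d\rho\nu)$ there are a regular coupling with radially increasing $W$, and a ball, such that every equilibrium starting from the uniform law on this ball aggregates.
\end{enumerate}
\end{Thm}

Equilibria exist for regular couplings and for many singular ones (Proposition~\ref{prop:exist}). For these couplings, Theorem~\ref{thm:main} also produces a stationary equilibrium whenever $\kappa>2d\rho\nu$. Between the thresholds, parts (ii) and (iii) above exhibit games in which both outcomes occur.

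Our leading example is $W=\kappa\log|x|$, the game counterpart of the Keller--Segel model. Myopic agents who follow $-\nabla f/\rho$ collapse in finite time when $\kappa>2d\rho\nu$. We show in Section~\ref{sec:KS} that forward-looking players have bounded equilibria for all $\kappa$, and that above this value they approach stationary equilibria.

Some questions remain open. In case (A) we do not control $y(t)$. We obtain a single limit only if the stationary equilibrium is unique up to translation. In case (D) we identify the limiting profile only for $\kappa=0$. At $\kappa=2d\rho\nu$, part (i) of Theorem~\ref{thm:main} holds, but we do not exclude in general that an equilibrium alternates between the two kinds of limits.

The proof treats separately the cases where $\cL$ is bounded and where $\cL\to-\infty$. Both use one observation: a stationary group of mass $a$ can exist only if $\kappa a>d\rho\nu$, and under this same inequality it costs an unbounded amount of free energy to move the remaining mass away. When $\cL$ is bounded, this excludes splitting. When $\cL\to-\infty$, the dissipation $\cQ$ is not integrable, and the observation only shows that the density is small at \emph{most} times. That is enough to compute the growth of $M$, which forces $\cL$ to decrease at a definite logarithmic rate. This rate is too fast to allow any concentration, so the density is small at \emph{all} large times.

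The long-time theory of MFGs was developed on the torus under monotonicity; see Cardaliaguet, Lasry, Lions, and Porretta \cite{CLLP} and Cardaliaguet and Porretta \cite{CP}. Cirant and Porretta \cite{CiP} allowed mild non-monotonicity, and Cardaliaguet and Masoero \cite{CM} built a weak KAM theory for potential games. On $\R^d$, the convergence results known to us rely on displacement monotonicity \cite{CiM} or on confinement and weak interaction \cite{CCDE}. For aggregating games without discount, ground states exist even when the attraction is local or decays at infinity; see Cesaroni and Cirant \cite{CC} and Bernardini \cite{B}. Theorem~\ref{thm:sharp}(i) shows that any positive discount removes this possibility for the couplings considered here. Cirant and Ghilli \cite{CG} studied existence for finite-horizon aggregating games through a second-moment identity, of which Lemma~\ref{lem:virial} is a discounted version.

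Aggregation--diffusion equations arise as large-discount limits of MFGs \cite{BC}, and several of our results have precedents there. Carrillo, Delgadino, and Patacchini \cite{CDP} found that the analogue of $2d\rho\nu$ governs the existence of free energy minimizers, and that bounded kernels have no steady states. Lemma~\ref{lem:cluster}(i) adapts the latter argument. Convergence to the heat kernel was proved by Carrillo, G\'omez-Castro, Yao, and Zeng \cite{CGYZ}; see also Karch and Soga \cite{KS}. These works concern initial value problems, whereas \eqref{eq:MFG} is forward--backward and need not have a unique solution. The idea that a slowly diverging energy gives stationarity at most times appears in the work of Gallay and Slijep\v cevi\'c \cite{GS}.

\medskip
The following assumption is in force throughout.

\begin{Asm}\label{asm}\
\begin{enumerate}[(i)]
\item \emph{Regularity.} We have $g\in C^\infty([0,\infty))$ and $g(0)=0$. The kernel $W$ is even and smooth on $\R^d\setminus\{0\}$. Each derivative of $W$ of order at least one is bounded on $\{|x|\ge1\}$, and $|W|+|x||\nabla W|$ is integrable on the unit ball.
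\item \emph{Growth.} Either $W(x)/\log|x|\to\infty$ as $|x|\to\infty$, and we set $\kappa=\infty$, or there is $\kappa\in[0,\infty)$ such that $W-\kappa\log|x|$ is bounded on $\{|x|\ge1\}$ and $|x|\,|\nabla(W-\kappa\log|x|)|\to0$ as $|x|\to\infty$.
\end{enumerate}
\end{Asm}

We write $W=W_1+W_2$, where both parts are even, $W_1$ is smooth with bounded derivatives of order at least one, and $W_2\in L^1$ has compact support. For smooth $W$ we take $W_2=0$. If $W*m$ diverges, we read it as $\int(W(x-y)-W_1(y))m(y)\dy$. Adding to $f$ a term independent of $x$ does not affect $\nabla u$.

\begin{Prop}[Existence]\label{prop:exist}
An equilibrium starting from $\mu_0$ exists if the coupling is regular. One also exists, with $m$ bounded on $(0,\infty)\times\R^d$, if $\mu_0$ has a bounded density and
\begin{equation}\label{eq:subcrit}
K(R):=\sup\big\{\|W_2*m+g(m)\|_\infty:\ m\text{ a probability density},\ m\le R\big\}=o(R^{1/d})\quad\text{as }R\uparrow\infty .
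\end{equation}
\end{Prop}

Condition \eqref{eq:subcrit} allows logarithmic singularities, singularities $|x|^{-s}$ with $s<1$, and every $g$ with $g(r)=o(r^{1/d})$. It is not needed for Theorem~\ref{thm:main}.

\medskip
\noindent{\bf Structure.} Section~\ref{sec:long} proves Theorem~\ref{thm:main}, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. Section~\ref{sec:KS} treats the Keller--Segel MFG. The appendices contain the regularity estimates and the proof of Proposition~\ref{prop:exist}.

\medskip
\noindent{\bf Notation.} We put $\theta=\rho\nu$ and $\jb x=(1+|x|^2)^{1/2}$, and recall that $\jb{x-y}\le\sqrt2\jb x\jb y$. The ball of radius $R$ around $x$ is $B_R(x)$, and $B_R=B_R(0)$. Integrals are over $\R^d$ unless indicated otherwise. Given an equilibrium, we write
\[
p=\nabla u,\qquad A=\nu\Delta-p\cdot\nabla,\qquad b=\nu\Delta u-\tfrac12|\nabla u|^2,\qquad h(t)=\int b\,m_t\dx .
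\]
The \emph{free energy} is $\cG(m)=\theta\,\Ent(m)+\cF(m)$. Constants $C,c>0$ may change from line to line and may depend on the equilibrium, unless we say otherwise.

\section{Long-time behavior}\label{sec:long}

\subsection{Lyapunov and virial identities}

Fix an equilibrium $(u,m)$. The following consequence of linear parabolic theory is proved in Appendix~\ref{app:est}.

\begin{Lem}\label{lem:reg}\
\begin{enumerate}[(i)]
\item For every $\eps>0$ and $k\ge0$, the functions $D^kp$, $D^km$, $\partial_tD^kp$, and $\partial_tD^km$ are bounded on $[\eps,\infty)\times\R^d$.
\item For every compact $J\subset(0,\infty)$ there is $\Psi$ with $\jb x^2\Psi\in L^1$ such that, on $J\times\R^d$,
\[
m+|\nabla m|+|D^2m|+|\partial_tm|\le\Psi,\qquad |\log m|\le C\jb x^2 .
\]
\item For a regular coupling, each $D^kp$ is bounded on $(0,\infty)\times\R^d$. These bounds, and those of (i) with $\eps=1$, depend only on $d,\rho,\nu$ and on bounds for the derivatives of $W$ of order at least one.
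\end{enumerate}
\end{Lem}

Part (ii) justifies the differentiations under the integral and the integrations by parts below. In particular, $\frac{\d}{\d t}\int\varphi\,m_t=\int(\partial_t\varphi+A\varphi)m_t$ for smooth $\varphi$ whose derivatives grow at most quadratically. Differentiating the first equation of \eqref{eq:MFG} gives
\begin{equation}\label{eq:p}
(\partial_t+A)p=\rho p-\nabla f .
\end{equation}
Since $p$ is bounded, It\^o's formula then yields
\begin{equation}\label{eq:pbound}
\|p(t,\cdot)\|_\infty\le\int_0^\infty e^{-\rho s}\|\nabla f(\cdot,m_{t+s})\|_\infty\ds .
\end{equation}
The next identity is due to H\"ofer \cite{H} on the torus. We give a derivation that does not differentiate the Fisher information.

\begin{Prop}\label{prop:lyap}
We have $\cL(t)=\cG(m_t)+h(t)$ and $\dot\cL=-\rho\cQ$. Consequently, for $t\ge1$,
\begin{equation}\label{eq:LG}
|\cL(t)-\cG(m_t)|\le C,\qquad \cG(m_t)\le C .
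\end{equation}
\end{Prop}

\begin{proof}
Expanding the square and integrating by parts,
\[
\cQ=\int|p|^2m-2\nu\int m\Delta u+\nu^2I(m)=\nu^2I(m)-2h ,
\]
which gives the first claim. Next, $\partial_tu=\rho u-f-b$ and $\partial_tb=A(\partial_tu)$. Hence $(\partial_t+A)b=A(\rho u-f)$, and
\[
\dot h=\rho\int(\nu\Delta u-|p|^2)m-\int(Af)\,m .
\]
We also have
\[
\frac{\d}{\d t}\cF(m_t)=\int f\,\partial_tm=\int(Af)\,m,\qquad \frac{\d}{\d t}\Ent(m_t)=-\nu I(m)+\int m\Delta u .
\]
Adding $\dot h$, the first of these expressions, and $\theta$ times the second gives $-\rho\cQ$. Finally, $h$ is bounded on $[1,\infty)$ by Lemma~\ref{lem:reg}.
\end{proof}

From the Fokker--Planck equation,
\begin{equation}\label{eq:Mdot}
\dot M=2d\nu-2\int x\cdot p\,m=-2\int x\cdot(p+\nu\nabla\log m)\,m,\qquad\text{so}\qquad \dot M^2\le4M\cQ .
\end{equation}

Let $\xi$ be a smooth vector field with bounded first and second derivatives, and put $P(r)=\int_0^rsg'(s)\ds$. As $W$ is even,
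\begin{equation}\label{eq:Gamma}
\Gamma_\xi(m):=\int\xi\cdot\nabla f(\cdot,m)\,m=\frac12\iint(\xi(x)-\xi(y))\cdot\nabla W(x-y)\,m(x)m(y)\dx\dy-\int P(m)\,\nabla\cdot\xi .
\end{equation}
For singular $W$ this follows by cutting off $W$ near the origin, since $|W|+|x||\nabla W|$ is locally integrable. We write $\Gamma$ for $\Gamma_\xi$ with $\xi(x)=x$.

Suppose that $\kappa<\infty$. If $\varphi\in L^1_{\rm loc}$ tends to zero at infinity and $m$ is a probability density, then
\[
\|\varphi*m\|_\infty\le\|m\|_\infty\int_{B_R}|\varphi|+\sup_{|z|\ge R}|\varphi(z)|\qquad\text{for all large }R .
\]
Apply this to $z\cdot\nabla W-\kappa$, to $\nabla W_1$, and, if $\kappa=0$, to $|z||\nabla W|$. We obtain a nondecreasing function $\omega$ with $\omega(0+)=0$, depending only on $W$ and $g$, such that
\begin{equation}\label{eq:small}
\Big|\Gamma(m)-\frac\kappa2\Big|+\|\nabla W_1*m\|_\infty\le\omega(\|m\|_\infty),\qquad
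|\Gamma_\xi(m)|\le\Lip(\xi)\,\omega(\|m\|_\infty)\quad\text{if }\kappa=0 .
\end{equation}

\begin{Lem}[Virial identity]\label{lem:virial}
Let $\kappa<\infty$ and $r_\xi=\nu\Delta\xi\cdot p-p\cdot(D\xi)p+2\nu\,D\xi:Dp$. For $t\ge1$,
\begin{equation}\label{eq:virial}
Y_\xi(t):=\int\xi\cdot p\,m_t=\int_t^\infty e^{-\rho(s-t)}\Big(\Gamma_\xi(m_s)-\int r_\xi\,m_s\Big)\ds .
\end{equation}
In particular,
\begin{equation}\label{eq:virialM}
\dot M(t)=2d\nu-2\int_t^\infty e^{-\rho(s-t)}\big(\Gamma(m_s)-2h(s)\big)\ds .
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{eq:p} and the product rule,
\begin{equation}\label{eq:xip}
(\partial_t+A)(\xi\cdot p)=\rho\,\xi\cdot p-\xi\cdot\nabla f+r_\xi .
\end{equation}
Thus $\dot Y_\xi=\rho Y_\xi-\Gamma_\xi+\int r_\xi m$. The last two terms are bounded for $t\ge1$. Since the drift is bounded, $|Y_\xi(t)|\le C(1+t)$, and \eqref{eq:virial} follows. For $\xi(x)=x$ we have $r_\xi=2b$, and \eqref{eq:Mdot} gives \eqref{eq:virialM}.
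\end{proof}

\subsection{Clusters}

Local limits of an equilibrium might lose mass. We therefore define a \emph{cluster} to be a positive function $m$ with mass $\int m\in(0,1]$ that solves \eqref{eq:stat} for some $u\in C^2$ with bounded gradient. Stationary equilibria are the clusters of mass one. For a cluster, all derivatives of $m$ and of $p=\nabla u$ are bounded, by the proof of Lemma~\ref{lem:reg}(i).

\begin{Lem}[Local limits]\label{lem:limit}
Let $(u^n,m^n)$ be equilibria for which the bounds of Lemma~\ref{lem:reg}(i) on $[1,\infty)$ hold uniformly in $n$. Let $t_n\ge1$ and $x_n\in\R^d$, and suppose that $\int_{t_n}^{t_n+1}\cQ^n\to0$. Assume that $\kappa<\infty$, or that the densities $m^n(t_n,x_n+\cdot)$ are tight. Then a subsequence of these densities converges locally uniformly to zero or to a cluster.
\end{Lem}

\begin{proof}
Translate so that $t_n=0$ and $x_n=0$. Along a subsequence, $(p^n,m^n)$ converges locally uniformly on $[0,1]\times\R^d$, with all spatial derivatives, to some $(p,m)$. By Cauchy--Schwarz,
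\[
\int_0^1\!\!\int|\nu\nabla m^n+m^np^n|\le\Big(\int_0^1\cQ^n\Big)^{1/2}\to0 .
\]
So $\nu\nabla m+mp=0$, and the Fokker--Planck equation gives $\partial_tm=0$. Suppose that $m\not\equiv0$. Since $p$ is bounded, Gr\"onwall's inequality along lines gives $m>0$. Hence $p=-\nu\nabla\log m$ does not depend on time.

For each $s\in[0,1]$ we have $\nabla W_1*m^n_s\to\nabla W_1*m$ pointwise and boundedly. If $\kappa<\infty$, this holds because $\nabla W_1$ vanishes at infinity. In the tight case $m$ has mass one, so $m^n_s\to m$ in $L^1$ by Scheff\'e's lemma. The terms $W_2*\nabla m^n_s$ and $\nabla g(m^n_s)$ converge locally uniformly. Passing to the limit in \eqref{eq:p} shows that, for $u=-\nu\log m$, the function $\rho u-\nu\Delta u+\frac12|\nabla u|^2-f(\cdot,m)$ has zero gradient. Adding a constant to $u$ gives \eqref{eq:stat}.
\end{proof}

\begin{Lem}\label{lem:cluster}
Let $\kappa<\infty$.
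\begin{enumerate}[(i)]
\item The mass $a$ of any cluster satisfies $\kappa a>d\theta$.
\item Every stationary equilibrium satisfies $\Gamma(m)=d\theta+\nu^2I(m)>d\theta$.
\item If $\kappa<2d\theta$, there is $\delta_0>0$ such that $\|m\|_\infty\ge\delta_0$ for all stationary equilibria.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The function $W_1-\kappa\log\jb\cdot$ is bounded, so $W_1(x-y)-W_1(y)\le\kappa\log\jb x+C$ for all $x,y$. Since $m$ and $b$ are bounded,
\[
\rho u(x)=f(x,m)+b(x)\le\kappa a\log\jb x+C .
\]
As $m$ is a multiple of $e^{-u/\nu}$, we get $m\ge c\jb x^{-\kappa a/\theta}$. Integrability of $m$ forces $\kappa a/\theta>d$.

(ii) Let $\zeta\in C_c^\infty$ equal one near the origin, and take $\xi=x\,\zeta(x/R)$. Integrating \eqref{eq:xip} against the invariant density $m$, and using $pm=-\nu\nabla m$, gives
\[
0=\theta\int m\,\nabla\cdot\xi-\Gamma_\xi(m)+\int r_\xi m .
\]
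These fields are uniformly Lipschitz and $\Delta\xi=O(1/R)$. By \eqref{eq:Gamma} and dominated convergence, letting $R\uparrow\infty$ yields $\Gamma(m)=d\theta+2\int bm$. Finally, $\nu\int m\Delta u=\int|p|^2m$, so $2\int bm=\int|p|^2m=\nu^2I(m)>0$.

(iii) By (ii) and \eqref{eq:small}, $\omega(\|m\|_\infty)>d\theta-\kappa/2>0$.
\end{proof}

\subsection{Lower bounds on the free energy}

The next lemma measures the cost of moving mass away from a ball that already holds mass $a$. For $\kappa<\infty$ put
\[
\gamma(a)=\min\Big\{\kappa a,\ \frac{\kappa(1+a)}2-d\theta\Big\},\qquad a\in[0,1].
\]
This function is nondecreasing, and $\gamma(a)\ge\kappa a-d\theta$. Part (i) below is a crude form of the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}.

\begin{Lem}\label{lem:coercive}
Let $m$ be a probability density with finite second moment and $m\le K$.
\begin{enumerate}[(i)]
\item If $2d\theta<\kappa\le\infty$, then $\cG(m)\ge c\iint\log\jb{x-y}\,m(x)m(y)\dx\dy-C$.
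\item Let $\kappa<\infty$, $\eps>0$, and $B=B_R(x_0)$, and put $a=\int_Bm$. Then
\[
\cG(m)\ge(\gamma(a)-\eps)\,\ell-C,\qquad\text{where}\quad \ell=\int_{B^c}\log\jb{x-x_0}\,m(x)\dx .
\]
\end{enumerate}
The constants depend only on $W,g,d,\theta,K,R,\eps$. For a regular coupling they do not depend on $K$.
\end{Lem}

\begin{proof}
The contributions of $W_2$ and $G$ to $\cF(m)$ are bounded in terms of $K$. Hence
\begin{equation}\label{eq:Flow}
\cF(m)\ge\frac{\kappa'}2\iint\log\jb{x-y}\,m(x)m(y)\dx\dy-C ,
\end{equation}
where $\kappa'=\kappa$ if $\kappa<\infty$, and $\kappa'$ is any finite positive number otherwise. Apply the inequality $s\log s+sw\ge-e^{-1-w}$ with $w=(d+\eps)\log\jb{x-y}$. For every $n\ge0$ and $y\in\R^d$ it gives
\begin{equation}\label{eq:gibbs}
\int n\log n\ge-(d+\eps)\int\log\jb{x-y}\,n(x)\dx-C_\eps .
\end{equation}

(i) Take $n=m$ in \eqref{eq:gibbs} and integrate against $m(y)\dy$. Combine the result with \eqref{eq:Flow}, for $\kappa'>2d\theta$ and small $\eps$.

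(ii) We may assume $x_0=0$. Let $n=m\mathbf 1_{B^c}$, with mass $\beta=1-a$. On $B$ we have $\int_Bm\log m\ge-|B|/e$. This and \eqref{eq:Flow} settle the case $\beta=0$, so let $\beta>0$. Put
\[
J=\iint\log\jb{x-y}\,n(x)n(y)\dx\dy,\qquad\text{so that}\qquad 0\le J/\beta\le2\ell+1 .
\]
We use \eqref{eq:gibbs} twice, first with $y=0$ and then averaged against $n(y)\dy/\beta$. This gives
\[
\Ent(m)\ge-d\ell-2\eps\ell-C,\qquad \Ent(m)\ge-dJ/\beta-2\eps\ell-C .
\]
Take the convex combination with weight $\min\{1,\kappa\beta/(2d\theta)\}$ on the second inequality:
\[
\theta\,\Ent(m)\ge-\Big(d\theta-\frac{\kappa\beta}2\Big)_+\ell-\frac\kappa2J-2\eps\theta\ell-C .
\]
For $x\in B^c$ and $y\in B$ we have $\log\jb{x-y}\ge\log\jb x-C_R$. So \eqref{eq:Flow} gives $\cF(m)\ge\kappa a\ell+\frac\kappa2J-C$. Add the last two inequalities, note that $\kappa a-(d\theta-\kappa\beta/2)_+=\gamma(a)$, and rename $\eps$.
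\end{proof}

The conditions in Lemmas~\ref{lem:cluster}(i) and \ref{lem:coercive}(ii) match, which gives the observation mentioned in the introduction.

\begin{Cor}\label{cor:trap}
Let $\kappa<\infty$, and let $m^n$ be uniformly bounded probability densities with finite second moments that converge locally uniformly to a cluster. Then there are $c,C>0$ such that, for all large $n$,
\[
\cG(m^n)\ge c\int\log\jb x\,m^n(x)\dx-C .
\]
\end{Cor}

\begin{proof}
By Lemma~\ref{lem:cluster}(i), there are $R$ and $a$ with $\kappa a>d\theta$ such that $\int_{B_R}m^n\ge a$ for large $n$. Since $\gamma(a)>0$, Lemma~\ref{lem:coercive}(ii) with $\eps=\gamma(a)/2$ gives the claim.
\end{proof}

\subsection{Equilibria whose density is small at most times}

\begin{Prop}\label{prop:diffuse}
Let $\kappa<\infty$ and $\sigma=2d\nu-\kappa/\rho$. Suppose that $T^{-1}\int_1^T\|m_t\|_\infty\dt\to0$ as $T\uparrow\infty$.
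\begin{enumerate}[(i)]
\item We have $M(t)/t\to\sigma$.
\item If $\sigma>0$, then $\cL(t)\le-\big(\frac{\rho\sigma}4+o(1)\big)\log t$.
\item If $\kappa=0$ and $\|m_t\|_\infty\to0$, then $X_t/\sqrt t$ converges in law to $\mathcal N(0,2\nu\,\mathrm{Id})$.
\end{enumerate}
\end{Prop}

\begin{proof}
Call a bounded function $\varphi$ on $[1,\infty)$ \emph{negligible} if $T^{-1}\int_1^T|\varphi|\to0$. If $\varphi\ge0$ is negligible, so are $\omega(\varphi)$, $\sqrt\varphi$, and $\int_0^\infty e^{-\rho s}\varphi(\cdot+s)\ds$.

(i) By Lemma~\ref{lem:reg} and interpolation, $\|\nabla m_t\|_\infty\le C\|m_t\|_\infty^{1/2}$ and $\|Dp\|_\infty\le C\|p\|_\infty^{1/2}$ at each time $t\ge1$. The first bound and \eqref{eq:small} show that $\Gamma(m_t)-\kappa/2$ and $\|\nabla f(\cdot,m_t)\|_\infty$ are negligible. By \eqref{eq:pbound} and the second bound, so are $\|p\|_\infty$, $\|Dp\|_\infty$, and hence $h$. Now \eqref{eq:virialM} shows that $\dot M-\sigma$ is negligible.

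(ii) By \eqref{eq:Mdot},
\[
\cQ\ge\frac{\dot M^2}{4M}\ge\frac{2\sigma\dot M-\sigma^2}{4M}=\frac\sigma2\,\frac{\d}{\d t}\log M-\frac{\sigma^2}{4M} .
\]
Integrating and using (i) gives $\int_1^T\cQ\ge(\frac\sigma2-\frac\sigma4+o(1))\log T$. The claim follows from $\dot\cL=-\rho\cQ$.

(iii) The argument for (i) now shows that $\|p\|_\infty$ and $\|Dp\|_\infty$ tend to zero as $t\uparrow\infty$. Fix $k\in\R^d$. For $T\ge1$ let $\varphi(x)=\exp(ik\cdot x/\sqrt T)$ and $\xi=\nabla\varphi$, so that $|D\xi|+|\Delta\xi|\le C/T$. Apply \eqref{eq:virial} and \eqref{eq:small} to the real and imaginary parts of $\xi$. They give $|Y_\xi(t)|\le\eta(t)/T$, where $\eta$ is bounded, independent of $T$, and tends to zero. The function $N(t)=\int\varphi\,m_t$ solves $\dot N=-\nu|k|^2N/T-Y_\xi$. Hence
\[
\big|N(T)-e^{-\nu|k|^2(T-1)/T}N(1)\big|\le\frac1T\int_1^T\eta\to0 .
\]
Since $N(1)\to1$ as $T\uparrow\infty$, the characteristic function of $X_T/\sqrt T$ converges to $e^{-\nu|k|^2}$.
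\end{proof}

\subsection{Proof of the main result}

Since $\cL$ is nonincreasing, it is either bounded on $[1,\infty)$ or tends to $-\infty$. We treat the two cases in turn. For $t\ge1$ the densities $m_t$ are uniformly Lipschitz and integrable. So each attains its maximum, and for every $\delta>0$ there is $a(\delta)>0$ such that
\begin{equation}\label{eq:height}
m_t(x)\ge\delta\quad\Longrightarrow\quad\int_{B_1(x)}m_t\ge a(\delta).
\end{equation}

\begin{Prop}\label{prop:bounded}
If $\kappa>2d\theta$, then $\cL$ is bounded from below, and there are points $y(t)$ such that $\{m(t,y(t)+\cdot)\}_{t\ge1}$ is tight. For any $\kappa$, if $\cL$ is bounded from below, then Theorem~\ref{thm:main}(i) holds and $M(t)=o(t)$.
\end{Prop}

\begin{proof}
Let $\kappa>2d\theta$. By Lemma~\ref{lem:coercive}(i) and \eqref{eq:LG}, $\cL$ is bounded from below and $\iint\log\jb{x-y}m_t(x)m_t(y)\le C$. So there is $y(t)$ with $\int\log\jb{x-y(t)}m_t(x)\dx\le C$, which gives tightness.

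Now let $\cL$ be bounded from below, so that $\int_1^\infty\cQ<\infty$. By \eqref{eq:Mdot}, for $1\le T\le t$,
\[
\sqrt{M(t)}\le\sqrt{M(T)}+\Big(t\int_T^\infty\cQ\Big)^{1/2},
\]
and hence $M(t)=o(t)$. Take $t_n\uparrow\infty$ and $x_n\in\R^d$, and put $m^n=m(t_n,x_n+\cdot)$. Note that $\int_{t_n}^{t_n+1}\cQ\to0$.

If $\kappa<\infty$, Lemma~\ref{lem:limit} gives a subsequence converging to zero or to a cluster. In the second case, Corollary~\ref{cor:trap} and the bound $\cG(m^n)\le C$ show that this subsequence is tight. The cluster therefore has mass one, and the convergence holds in $L^1$ by Scheff\'e's lemma.

If $\kappa=\infty$, pass to a subsequence along which $|x_n-y(t_n)|$ is bounded or tends to infinity. In the first case $(m^n)$ is tight, and Lemma~\ref{lem:limit} applies. In the second case the mass of $m^n$ on every fixed ball tends to zero, so $m^n\to0$ locally uniformly by \eqref{eq:height}.
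\end{proof}

\begin{Prop}\label{prop:unbounded}
If $\cL(t)\to-\infty$, then $\|m_t\|_\infty\to0$.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:bounded} we have $\kappa\le2d\theta$, and by \eqref{eq:LG} we have $\cG(m_t)\to-\infty$.

\emph{Step 1. The density is small at most times.} Gaussians minimize $\Ent$ for a given second moment, so $\Ent(m_t)\ge-\frac d2\log M(t)-C$. Moreover, $M(t)\le C(1+t)^2$ because the drift is bounded, and $\cF(m_t)\ge-C$ by \eqref{eq:Flow}. Therefore
\begin{equation}\label{eq:logQ}
\rho\int_1^T\cQ=\cL(1)-\cL(T)\le C(1+\log T).
\end{equation}
Fix $\delta>0$. We claim that there are $\eta>0$ and $T_0\ge1$ such that
\[
t\ge T_0\ \text{ and }\ \|m_t\|_\infty\ge\delta\quad\Longrightarrow\quad\int_t^{t+1}\cQ\ge\eta .
\]
Otherwise there are $t_n\uparrow\infty$ and $x_n$ with $m(t_n,x_n)\ge\delta$ and $\int_{t_n}^{t_n+1}\cQ\to0$. By Lemma~\ref{lem:limit}, a subsequence of $m(t_n,x_n+\cdot)$ converges to a cluster. Corollary~\ref{cor:trap} then gives $\cG(m_{t_n})\ge-C$, a contradiction.

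By the claim and \eqref{eq:logQ}, the set $\{t\in[1,T]:\|m_t\|_\infty\ge\delta\}$ has measure $O(\log T)$. Since $\delta$ is arbitrary, the hypothesis of Proposition~\ref{prop:diffuse} holds.

\emph{Step 2. The density is small at all large times.} Suppose not. By \eqref{eq:height}, there are $a>0$, $t_n\uparrow\infty$, and balls $B_1(x_n)$ whose masses $a_n$ under $m_{t_n}$ satisfy $a_n\ge a$. Let $\ell_n$ be the corresponding quantity in Lemma~\ref{lem:coercive}(ii).

If $\kappa=2d\theta$, then $\gamma(a_n)\ge d\theta a>0$. The lemma gives $\cG(m_{t_n})\ge-C$, a contradiction.

Let $\kappa<2d\theta$, so that $\sigma>0$. Proposition~\ref{prop:diffuse}(i) gives $M(t_n)\le Ct_n$. Since $a(|x_n|-1)_+^2\le M(t_n)$, we also have $|x_n|^2\le Ct_n$. Jensen's inequality on the complement of $B_1(x_n)$, which has mass $1-a_n$, yields
\[
\ell_n\le\frac{1-a_n}2\log\frac{Ct_n}{1-a_n}\le\frac{1-a}2\log t_n+C .
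\]
Also $\gamma(a_n)\ge\gamma(0)=\kappa/2-d\theta=-\rho\sigma/2$. Hence, for every $\eps>0$,
\[
\cG(m_{t_n})\ge-(1-a)\Big(\frac{\rho\sigma}4+\frac\eps2\Big)\log t_n-C_\eps .
\]
For small $\eps$ this contradicts Proposition~\ref{prop:diffuse}(ii) and \eqref{eq:LG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Propositions~\ref{prop:bounded} and \ref{prop:unbounded}.

For (ii), the two alternatives are clearly exclusive. If $\kappa>2d\theta$, the tightness in Proposition~\ref{prop:bounded} excludes the limit zero, so (A) holds. Let $\kappa<2d\theta$. If $\cL\to-\infty$, then Propositions~\ref{prop:unbounded} and \ref{prop:diffuse}(i) give (D).

Suppose instead that $\cL$ is bounded from below, and let $y(t)$ be a maximum point of $m_t$. Apply (i) with $x_n=y(t_n)$. It shows that every positive limit point of $\|m_t\|_\infty$ is the maximum of a stationary equilibrium, and hence at least $\delta_0$ by Lemma~\ref{lem:cluster}(iii). The function $t\mapsto\|m_t\|_\infty$ is continuous, so its limit points form an interval. Thus either $\|m_t\|_\infty\to0$ or
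\begin{equation}\label{eq:gap}
\liminf_{t\uparrow\infty}\|m_t\|_\infty\ge\delta_0 .
\end{equation}
The first option would give $\cL\to-\infty$ by Proposition~\ref{prop:diffuse}(ii). So \eqref{eq:gap} holds, and (A) follows from Proposition~\ref{prop:bounded}.

For (iii), the case $\kappa>2d\theta$ was just treated. If $\kappa\le d\theta$, there is no cluster by Lemma~\ref{lem:cluster}(i), so (A) is impossible. Part (iv) follows from (iii) and Proposition~\ref{prop:diffuse}(iii).
\end{proof}

\section{Stationary equilibria and sharpness of the thresholds}\label{sec:sharp}

This section proves Theorem~\ref{thm:sharp}.

\subsection{Non-existence}

The first claim of Theorem~\ref{thm:sharp}(i) is Lemma~\ref{lem:cluster}(i). Under the hypotheses of the second claim, $\kappa$ is finite, and \eqref{eq:Gamma} gives $\Gamma(m)\le d\theta$ for every bounded probability density. This contradicts Lemma~\ref{lem:cluster}(ii).

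\subsection{Dispersion below the upper threshold}

Let the coupling be regular, and let $m_0$ be the uniform density on a ball. By Lemma~\ref{lem:reg}(iii), $|h|\le C_1$ on $(0,\infty)$, where $C_1$ depends only on $d,\rho,\nu$ and bounds for the derivatives of $W$. The maximum principle gives $\|m_t\|_\infty\le e^{Ct}\|m_0\|_\infty$, and so
\[
\Ent(m_t)\le\log\|m_t\|_\infty\le\Ent(m_0)+Ct .
\]
Also $\cF(m_t)\to\cF(m_0)$ as $t\downarrow0$. Since $\cL$ is nonincreasing, every equilibrium starting from $m_0$ satisfies
\begin{equation}\label{eq:initial}
\cG(m_t)\le\cG(m_0)+2C_1,\qquad t>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Suppose that $r_n\uparrow\infty$ and that $m^n$ is an aggregating equilibrium starting from the uniform law on a ball of radius $r_n$. Since $W\le\kappa\log\jb\cdot+C$, we have $\cG(m^n_0)\le-(d\theta-\kappa/2)\log r_n+C$. By \eqref{eq:initial},
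\[
\sup_{t>0}\cG(m^n_t)\to-\infty .
\]
By Proposition~\ref{prop:unbounded}, each $\cL^n$ is bounded from below, so $\int_1^\infty\cQ^n<\infty$ and \eqref{eq:gap} holds. Choose $t_n\ge1$ and $x_n$ with $m^n(t_n,x_n)\ge\delta_0/2$ and $\int_{t_n}^{t_n+1}\cQ^n\le1/n$. The bounds of Lemma~\ref{lem:reg} are uniform in $n$. Lemma~\ref{lem:limit} and Corollary~\ref{cor:trap} therefore give $\cG(m^n_{t_n})\ge-C$ along a subsequence, a contradiction.
\end{proof}

\subsection{Aggregation above the lower threshold}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(iii)]
Let $W^0=\kappa\log\jb\cdot$, with free energy $\cG^0$. Let $\varphi$ be smooth and radially nonincreasing, equal to one on $B_1$ and to zero outside $B_2$. For $R\ge1$ put
\[
W(x)=W^0(x/R)-R\,\varphi(x/R).
\]
This kernel is radially increasing and satisfies Assumption~\ref{asm} with the given $\kappa$. Its derivatives of order at least one are bounded uniformly in $R$, so $C_1$ in \eqref{eq:initial} does not depend on $R$.

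Take any equilibrium starting from the uniform law on $B_{R/2}$, and set
\[
\tilde m_t(x)=R^dm_t(Rx),\qquad \Theta(t)=\iint\varphi(x-y)\,\tilde m_t(x)\tilde m_t(y)\dx\dy .
\]
Then $\Theta$ is continuous, $\Theta(0)=1$, and $\cG(m_t)=\cG^0(\tilde m_t)-d\theta\log R-\frac R2\Theta(t)$. Since $\tilde m_0$ does not depend on $R$, \eqref{eq:initial} becomes
\begin{equation}\label{eq:barrier}
\cG^0(\tilde m_t)+\frac R2\big(1-\Theta(t)\big)\le C_2 ,
\end{equation}
with $C_2$ independent of $R$.

Fix $a\in(d\theta/\kappa,1)$. If $\Theta(t)=a$ for some $t$, then a ball of radius $2$ has mass at least $a$ under $\tilde m_t$. Since $\gamma(a)>0$, Lemma~\ref{lem:coercive}(ii) for the regular kernel $W^0$ gives $\cG^0(\tilde m_t)\ge-C_3$, with $C_3$ independent of $R$. For $R>2(C_2+C_3)/(1-a)$ this contradicts \eqref{eq:barrier}. So for such $R$ we have $\Theta(t)>a$ at all times, and $\|m_t\|_\infty$ does not tend to zero. By Theorem~\ref{thm:main}(ii), the equilibrium aggregates.
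\end{proof}

\section{Application to the Keller--Segel MFG}\label{sec:KS}

Let $d\ge1$ and $\kappa\in(0,\infty)$, and consider the running cost
\begin{equation}\label{eq:KScost}
f(x,m)=\kappa\int\log|x-y|\,m(y)\dy .
\end{equation}
Myopic agents, who use the drift $-\nabla f/\rho$, follow the Keller--Segel equation
\[
\partial_tm=\nu\Delta m+\rho^{-1}\nabla\cdot\big(m\nabla f(\cdot,m)\big).
\]
Its smooth solutions satisfy $\dot M=2d\nu-\kappa/\rho$, so they cannot be global when $\kappa>2d\rho\nu$. In the plane, $2\pi\kappa/(\rho\nu)$ plays the role of the total mass, and this threshold is the critical mass $8\pi$; see Blanchet, Dolbeault, and Perthame \cite{BDP}. The game has the same threshold, with aggregation in place of blow-up.

\begin{Cor}
Consider the MFG with cost \eqref{eq:KScost}. For every $\kappa>0$ and every bounded initial density with finite second moment, there is an equilibrium whose density is bounded on $(0,\infty)\times\R^d$. Moreover:
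\begin{enumerate}[(i)]
\item If $\kappa\le2d\rho\nu$, there is no stationary equilibrium, and every equilibrium satisfies $\|m_t\|_\infty\to0$ and $M(t)/t\to2d\nu-\kappa/\rho$. In particular, the spreading is subdiffusive at $\kappa=2d\rho\nu$.
\item If $\kappa>2d\rho\nu$, stationary equilibria exist, and every equilibrium aggregates. All stationary equilibria have the same Fisher information, given by $\nu^2I(m)=\kappa/2-d\rho\nu$.
\end{enumerate}
\end{Cor}

\begin{proof}
Assumption~\ref{asm} holds. Splitting the convolution at distance $R^{-1/d}$ shows that $K(R)=O(\log R)$, so Proposition~\ref{prop:exist} gives existence. Since $x\cdot\nabla W=\kappa$, we have $\Gamma\equiv\kappa/2$.

For $\kappa\le2d\rho\nu$, Theorem~\ref{thm:sharp}(i) excludes stationary equilibria. Theorem~\ref{thm:main}(i), applied at maximum points, then gives $\|m_t\|_\infty\to0$, and Proposition~\ref{prop:diffuse}(i) gives the growth of $M$. Part (ii) follows from Theorem~\ref{thm:main}(iii) and Lemma~\ref{lem:cluster}(ii).
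\end{proof}

\appendix

\section{Parabolic estimates}\label{app:est}

We use two classical facts about the equation $\partial_tm=\nu\Delta m+\nabla\cdot(mp)$. First, if $p$ is bounded, its fundamental solution is locally H\"older continuous and has two-sided Gaussian bounds on bounded time intervals \cite{A}. By scaling, if $|p|\le B$ and $B\ge1$, then
\begin{equation}\label{eq:aronson}
\|m_t\|_\infty\le C(B^d+t^{-d/2}),\qquad \|m_t\|_\infty\le C(B^d+\|m_0\|_\infty),
\end{equation}
with $C=C(d,\nu)$. Second, if $p$ and $\nabla\cdot p$ are bounded and H\"older continuous, then the derivatives $\nabla$, $D^2$, and $\partial_t$ of the fundamental solution have Gaussian upper bounds \cite{F}.

Let $H_s=e^{\nu s\Delta}$. For a classical solution of the first equation in \eqref{eq:MFG} with bounded gradient, Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
p(t)=e^{-\rho\tau}\nabla H_\tau u(t+\tau)+\int_0^\tau e^{-\rho s}\nabla H_s\big(f-\tfrac12|p|^2\big)(t+s)\ds,\qquad\tau>0 .
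\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
(i) By \eqref{eq:aronson}, $m$ is bounded for $t\ge\eps$. All $x$-derivatives of $W_1*m$ of order at least one are bounded. The remaining part $W_2*m+g(m)$ of $f$ has the same H\"older regularity as $m$. We use \eqref{eq:duhamel} with $\tau\uparrow\infty$, together with
\[
m_t=H_\tau m_{t-\tau}+\int_0^\tau\nabla\cdot H_s(mp)(t-s)\ds,\qquad \|\nabla H_s\varphi\|_{C^{\beta+1/2}}\le C(1+s^{-3/4})\|\varphi\|_{C^\beta}.
\]
If $m$ and $p$ are bounded in $C^\beta(\R^d)$ for $t\ge\eps$, these formulas show that they are bounded in $C^{\beta+1/2}(\R^d)$ for $t\ge2\eps$. Induction from $\beta=0$ bounds all spatial derivatives, and the equations then bound the time derivatives. The same argument applies to a cluster, which is bounded because it is integrable and $\nabla\log m$ is bounded.

(ii) Fix $0<s<\min J$ and represent $m_t$ by the fundamental solution started at time $s$. The Gaussian bounds give the claim with $\Psi(x)=C\int e^{-c|x-y|^2}m_s(y)\dy$.

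(iii) For a regular coupling, \eqref{eq:pbound} gives $|p|\le\|\nabla W\|_\infty/\rho$. The induction for $p$ then uses no information about $m$.
\end{proof}

The next lemma gives a gradient bound that is linear in the size of the rough part of the cost.

\begin{Lem}\label{lem:lip}
Let $f=f_1+f_2$ be measurable on $(0,\infty)\times\R^d$, with $|f_1(t,0)|\le1$, $|\nabla f_1|\le C_1$, and $|f_2|\le K$, where $K\ge1$. Let
\[
u(t,x)=\inf_\alpha\E\Big[\int_t^\infty e^{-\rho(s-t)}\Big(\frac12|\alpha_s|^2+f(s,X_s)\Big)\ds\ \Big|\ X_t=x\Big].
\]
Then $|\nabla u|\le CK$ with $C=C(d,\rho,\nu,C_1)$, and $-\nabla u$ is the optimal feedback. If $f$ is locally H\"older continuous, $u$ is a classical solution of the Hamilton--Jacobi--Bellman equation. If $f^n\to f$ almost everywhere with the same bounds, then $u^n\to u$ pointwise.
\end{Lem}

\begin{proof}
Suppose first that $f$ is smooth with bounded $x$-derivatives. Then $u$ is classical and $B:=\|\nabla u\|_\infty$ is finite.

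\emph{Step 1. A modulus of continuity.} Let $\alpha$ be optimal from $(t,x)$. Comparison with the zero control gives
\[
\frac12\E\int_0^\infty e^{-\rho s}|\alpha_{t+s}|^2\ds\le\frac{2K}\rho+\frac{C_1}\rho\E\int_0^\infty e^{-\rho s}|\alpha_{t+s}|\ds ,
\]
so $\E\int_t^{t+1}|\alpha|^2\le CK$. For $\eta\in(0,1]$, use the control $\alpha-\eta^{-1}z\mathbf 1_{[t,t+\eta]}$ from $(t,x+z)$. The two trajectories stay within distance $|z|$ and coincide after time $t+\eta$. Comparing costs, and then exchanging the two starting points, gives
\[
|u(t,x+z)-u(t,x)|\le C\Big(\frac{|z|^2}\eta+|z|\sqrt{\frac K\eta}+\eta K\Big).
\]

\emph{Step 2. The gradient bound.} Insert this modulus in the first term of \eqref{eq:duhamel}, using that the gradient of the heat kernel has mean zero. For $\tau\le1$ we obtain
\[
B\le C\Big(\frac{\sqrt\tau}\eta+\sqrt{\frac K\eta}+\frac{\eta K}{\sqrt\tau}+1+\sqrt\tau\,(K+B^2)\Big).
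\]
We may assume $B\ge K$. For $\delta\in(0,1)$ choose $\sqrt\tau=\delta/B$ and $\eta=\delta^2/K$. Then $B\le CK/\delta+C\delta B$, and a small $\delta$ gives $B\le CK$.

\emph{Step 3. Stability and the general case.} Let $f^n\to f$ almost everywhere with the stated bounds, and suppose that the optimal feedbacks for $f^n$ are bounded by $CK$. Under any control of finite cost, $X_s$ has a density for $s>t$, so $\limsup u^n\le u$ by dominated convergence. The optimal trajectories for $f^n$ have densities with uniform Gaussian upper bounds on bounded time intervals. Hence their costs under $f^n$ and $f$ differ by $o(1)$, and $\liminf u^n\ge u$.

Applying this to mollifications of $f$ proves the gradient bound. Interior estimates show that $u$ is a strong solution of the equation, and a classical one if $f$ is locally H\"older continuous. The usual verification argument identifies the optimal feedback. The stability statement now holds in general by the preceding paragraph.
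\end{proof}

\section{Proof of Proposition~\ref{prop:exist}}

For $B\ge1$, let $\mathcal K$ be the set of measurable vector fields $p$ on $(0,\infty)\times\R^d$ with $|p|\le B$. With the weak-$*$ topology of $L^\infty$, it is convex, compact, and metrizable. For $p\in\mathcal K$, let $m^p$ be the flow of densities of the diffusion with drift $-p$ and initial law $\mu_0$. Let $u^p$ be the value function for the cost $f_1+f_2$, where
\[
f_1(t,x)=\int\big(W_1(x-y)-W_1(y)\big)m^p_t(y)\dy,\qquad f_2=W_2*m^p+g(m^p).
\]
For a regular coupling $f_2=0$. Otherwise \eqref{eq:aronson} gives $m^p\le R_B:=C(B^d+\|m_0\|_\infty)$, and so $|f_2|\le K(R_B)=o(B)$ by \eqref{eq:subcrit}. In both cases Lemma~\ref{lem:lip} shows that $p\mapsto\nabla u^p$ maps $\mathcal K$ into itself when $B$ is large.

This map is continuous. Indeed, let $p_n\to p$ in $\mathcal K$. The densities $m^{p_n}$ are locally equi-H\"older on $(0,\infty)\times\R^d$, and their second moments are bounded on bounded time intervals. Any locally uniform limit solves the Fokker--Planck equation with drift $-p$ and initial law $\mu_0$, so it equals $m^p$ by uniqueness for bounded drifts. Thus the costs converge pointwise. By Lemma~\ref{lem:lip}, $u^{p_n}\to u^p$ pointwise, and hence $\nabla u^{p_n}\to\nabla u^p$ in $\mathcal K$.

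The Schauder--Tychonoff theorem gives a fixed point $p$. Its cost is locally H\"older continuous, so $u^p$ is classical, and the induction in the proof of Lemma~\ref{lem:reg} shows that $m^p$ is classical too. Finally, $f_1+f_2$ differs from $f(\cdot,m^p_t)$ by a continuous function of $t$ alone, which we absorb into $u^p$. The resulting pair is an equilibrium. \qed

\end{document}
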